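\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S^{d-1}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H^{d-1}}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\distH}{\operatorname{dist}_{\mathrm H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal drums in higher dimensions]{Optimal drums under non-isotropic perimeter constraints: higher dimensions and sharp stability}
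\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the principal Dirichlet eigenvalue plus the perimeter measured by a norm. In the plane, Biskup and Procaccia proved that the optimal shape is convex and unique up to translations. We prove this in every dimension for all norms that are uniformly close to the Euclidean one, smooth or not, together with a sharp quadratic stability estimate. For an arbitrary norm in any dimension, we show that some minimizer among convex sets solves the Euler--Lagrange equation of the unconstrained problem. For an arbitrary norm in the plane, we prove a Bonnesen-type inequality whose critical exponent is $2\pi/\alpha$, where $\alpha$ is the smallest angle of the optimal shape. Uniqueness and convexity for all norms in dimensions three and higher remain open.
\end{abstract}

\maketitle

\section{Main results}
\noindent
Which drum has the lowest base frequency when the size of its boundary is prescribed and is measured in a direction-dependent way? Biskup and Procaccia~\cite{BP} showed that in the plane there is exactly one such shape and that it is convex. Their proof works only in two dimensions, and it gives no rate at which near minimizers approach the optimal shape. We address both limitations. The statements come first; their context is described in Section~\ref{sec2}.

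\subsection{The model and the main theorem}
Fix $d\ge2$ and a norm $\rho$ on $\BR^d$. Let $\CU$ be the class of measurable subsets of $\BR^d$ of positive and finite measure, taken modulo null sets. For $U\in\CU$ set
\begin{equation}\label{E:lambda}
\lambda(U):=\inf\bigl\{\|\nabla u\|_2^2\colon u\in H^1(\BR^d),\ u=0\text{ a.e.\ outside }U,\ \|u\|_2=1\bigr\}
\end{equation}
and
\[
\CP(U):=\int_{\partial^*U}\rho(\bn)\dd\CH,\qquad \CF(U):=\lambda(U)+\CP(U).
\]
Here $\partial^*U$ is the reduced boundary, $\bn$ is the outer normal, and $\CP(U):=\infty$ if $U$ does not have finite perimeter. For open $U$ the classical Dirichlet eigenvalue is at least $\lambda(U)$, with equality for convex $U$, so our results hold for that definition as well. By scaling, minimizing $\CF$ is equivalent to minimizing $\lambda$ at a given value of $\CP$. A \emph{convex domain} is a non-empty, bounded, open and convex set.

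\begin{theorem}[Uniqueness, convexity and stability in all dimensions]\label{thm-1}
For each $d\ge2$ there are $\varepsilon_d,c_d>0$ with the following property. If the norm $\rho$ obeys
\begin{equation}\label{E:pinch}
\max_{\BS}\rho\le(1+\varepsilon_d)\min_{\BS}\rho,
\end{equation}
then there is a convex domain $U_0$ such that, for all $U\in\CU$,
\begin{equation}\label{E:main}
\CF(U)\ge\bigl(1+c_d\,\CA(U)^2\bigr)\CF(U_0),\quad\text{where}\quad
\CA(U):=\min\Bigl\{1,\inf_{x\in\BR^d}\frac{|U\triangle(x+U_0)|}{|U_0|}\Bigr\}.
\end{equation}
In particular, the minimizers of $\CF$ on $\CU$ are exactly the translates of $U_0$. The translate with barycenter at the origin is invariant under every orthogonal map that preserves $\rho$.
\end{theorem}

Condition \eqref{E:pinch} involves no derivatives of $\rho$. It thus allows norms that are neither smooth nor strictly convex, including polyhedral ones. The dilates $(1+t)U_0$ show that the exponent $2$ in \eqref{E:main} cannot be lowered.

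\subsection{Arbitrary norms}
The next two theorems need no assumption on $\rho$. Let $\Omega\ni0$ be a convex domain and let $v\ge0$ be its normalized principal eigenfunction. The function $|\nabla v|^2$ has a non-tangential limit $g$ at almost every point of $\partial\Omega$. Define
\begin{equation}\label{E:omega}
N(x):=\inf\{t>0\colon x\in t\Omega\},\qquad \omega(x):=\frac{g(x/N(x))}{N(x)}.
\end{equation}
We call $\Omega$ \emph{calibrated} for $\rho$ if $v$ is maximal at the origin and
\begin{equation}\label{E:cal}
\CP(U)\ge\int_U\omega\quad\text{for all }U\in\CU,\quad\text{with equality for }U=\Omega.
\end{equation}
When $\rho$ and $\partial\Omega$ are smooth, \eqref{E:cal} implies that the anisotropic mean curvature of $\partial\Omega$ equals $|\nabla v|^2$. This is the Euler--Lagrange equation of $\CF$, and \eqref{E:cal} gives it a meaning in the presence of facets and corners.

\begin{theorem}[A convex solution for every norm]\label{thm-2}
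For every $d\ge2$ and every norm on $\BR^d$, there is a calibrated domain that minimizes $\CF$ among convex domains.
\end{theorem}

Now let $d=2$. Write $U_0$ for the minimizer from \cite[Theorem~1.1]{BP}, $\CM$ for the set of its translates and $\alpha\in(0,\pi]$ for its smallest interior angle, with $\alpha:=\pi$ if there is no corner. By \cite[Theorem~1.7]{BP}, $\pi-\alpha$ is the largest angle that a segment contained in $\{\rho=1\}$ subtends at the origin. (In \cite{BP} the norm acts on tangent vectors, which only rotates $\rho$ by a right angle.) Let $\distH$ denote the Hausdorff distance.

\begin{theorem}[Bonnesen inequality and its critical exponent]\label{thm-3}
Let $\rho$ be any norm on $\BR^2$. For each $\gamma>2\pi/\alpha$ there is $c>0$ such that every non-empty, bounded, connected and open $U\subset\BR^2$ obeys
\begin{equation}\label{E:bonnesen}
\CF(U)-\CF(U_0)\ge c\,\min\bigl\{1,\distH(U,\CM)\bigr\}^{\gamma}.
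\end{equation}
For $\gamma<2\pi/\alpha$ no such $c$ exists, even if $U$ is required to be convex.
\end{theorem}

The critical exponent is thus $2$ exactly when $\rho$ is strictly convex. It is $4$ for the $\ell^1$-norm.

\section{Earlier work, key ideas, remarks and outline}\label{sec2}

\subsection{Earlier work}
The closest work is \cite{BP}. Theorem~\ref{thm-1} carries the conclusions of its main theorem to all dimensions under \eqref{E:pinch}. Theorem~\ref{thm-3} makes that theorem quantitative for all planar norms, and so answers the question raised in \cite[Remark~2.5]{BP}. We know of no earlier result on uniqueness or convexity of minimizers of $\CF$ for a non-Euclidean norm in $d\ge3$.

For the Euclidean perimeter the ball is optimal, and the literature concentrates on higher eigenvalues; see Bucur, Buttazzo and Henrot~\cite{BBH} and De~Philippis and Velichkov~\cite{DPV}. Lamboley and Prunier~\cite{LP} prove $C^{1,1}$ regularity for such problems under a convexity constraint. Faifman and Polterovich~\cite{FP} recently obtained uniqueness for a different problem, in which $\lambda$ is minimized over the volume-preserving linear images of one convex body.

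Quadratic stability is known for the isoperimetric inequality~\cite{FuMP}, the Wulff inequality~\cite{FiMP} and the Faber--Krahn inequality~\cite{BDV,GMR}. The Euclidean case of \eqref{E:main} follows from these results. In all of them the optimal set is explicit. Here it is not, and it need not be smooth.

\subsection{Main ideas and their limitations}
In the plane, $\CP$ does not increase when a connected set is replaced by its convex hull, and it is affine under Minkowski addition of convex sets. Both facts fail for $d\ge3$. We therefore construct a convex candidate first, and then compare it directly with all competitors.

The candidate is a minimizer among convex sets. Its optimality yields only a comparison, in the convex order, between the mean curvature and $g$. Such ``sweeping'' conditions are familiar from the work of Rochet and Chon\'e~\cite{RC}. We show that the ratio of these two quantities is convex along each face of the boundary, by a computation in the spirit of Alvarez, Lasry and Lions~\cite{ALL}. Together, the two facts force the ratio to equal one.

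For the comparison, we use the dilates of $v$ as a field of extremals. This is the classical method of Weierstrass; see \cite{ABD} for its use with free discontinuities. The resulting lower bound on $\CF(U)-\CF(\Omega)$ does not involve $\rho$, and it can be linearized using interior estimates only. This is why no regularity of the norm or of the competitors is needed. At the ball, the linearized problem is handled by spherical harmonics, as in Fuglede~\cite{Fug}. In the plane we handle it by keeping the remainder in Colesanti's proof~\cite{Col} of the Brunn--Minkowski inequality for $\lambda$.

\subsection{Further remarks}
\begin{remark}
One would like to have uniqueness and convexity without \eqref{E:pinch}. We have neither proved nor disproved this. Our $\varepsilon_d$ comes from a compactness argument and is not explicit. We also leave open the case $\gamma=2\pi/\alpha$ of \eqref{E:bonnesen}.
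\end{remark}

\begin{remark}
The perimeter is affine under Blaschke addition in every dimension, but $\lambda^{-(d-1)/2}$ is not concave under it; cf.~\cite{BFL}. Indeed, a box in $\BR^3$ with face areas $t,t,1$ has $\pi^2/\lambda=t^2/(1+2t^2)$. So the argument of \cite{BP} is not rescued by this change of addition.
\end{remark}

\subsection{Outline}
Theorem~\ref{thm-2} is proved in Section~\ref{sec3}. Section~\ref{sec4} develops the comparison with a calibrated domain. We apply it in Section~\ref{sec5} to prove Theorem~\ref{thm-1} and in Section~\ref{sec6} to prove Theorem~\ref{thm-3}. Positive constants $c,C$ may change from line to line. In arguments about sequences they do not depend on the index.

\section{Existence of a convex solution}\label{sec3}

\subsection{Facts about eigenfunctions}
If $\lambda(U)<\infty$, the infimum in \eqref{E:lambda} is attained by some $u\ge0$, which we call an eigenfunction of $U$. We will use the following standard facts.

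\smallskip\noindent
(E1) We have $-\Delta u\le\lambda(U)u$ in $\BR^d$, with equality in each open set that is contained in $U$ up to a null set. Moreover, $\|u\|_\infty\le C\lambda(U)^{d/4}$ and, for bounded Lipschitz $\chi$,
\begin{equation}\label{E:cut}
\int|\nabla(\chi u)|^2=\lambda(U)\int\chi^2u^2+\int u^2|\nabla\chi|^2.
\end{equation}

\noindent
(E2) If $U$ lies in a convex domain $\Omega$, comparison with a parabola in a slab gives $u\le C\dist(\cdot,\BR^d\setminus\Omega)$. For $0\in\Omega$, write $U_n\to\Omega$ if $(1-\eta_n)\Omega\subset U_n\subset(1+\eta_n)\Omega$ with $\eta_n\to0$. In this case $\lambda(U_n)\to\lambda(\Omega)$, and the eigenfunctions converge in $H^1(\BR^d)$, uniformly, and in $C^2_{\rm loc}(\Omega)$. For convex $U_n$ this notion is just Hausdorff convergence.

\smallskip\noindent
(E3) The eigenfunction $v$ of a convex domain is log-concave~\cite{BL}, and the Hessian of $-\log v$ is positive definite~\cite{CF,KL}. By (E2) and interior estimates, $\nabla v$ is bounded. It differs from a bounded harmonic field by a continuous potential, so it has non-tangential limits at $\CH$-almost every boundary point~\cite{Dah}. As $v$ is positive inside and zero on the boundary, the limit is $-\sqrt g\,\bn$ almost everywhere.

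\smallskip
Let $\Omega\ni0$ be a convex domain, put $\lambda:=\lambda(\Omega)$ and let $\nu$ be the measure $(z\cdot\bn)\,\CH(\mathrm dz)$ on $\partial\Omega$. In the coordinates $x=sz$ with $z\in\partial\Omega$, Lebesgue measure is $s^{d-1}\mathrm ds\,\nu(\mathrm dz)$. Let $\chi$ be $0$-homogeneous and Lipschitz on $\BS$, and put $T(x):=\chi(x)x$. Integrate the divergence of $2(T\cdot\nabla v)\nabla v-(|\nabla v|^2-\lambda v^2)T$ over $s\Omega$ and let $s\uparrow1$. This gives Rellich's identity
\begin{equation}\label{E:rellich}
\int_{\partial\Omega}\chi g\dd\nu=\int_\Omega\Bigl(2\nabla v\cdot DT\,\nabla v-(|\nabla v|^2-\lambda v^2)\dv T\Bigr).
\end{equation}
In particular, $\int g\dd\nu=2\lambda$.

Finally, a bound on $\lambda(\Omega)$ bounds the inradius of a convex domain from below, and a bound on $\CP(\Omega)$ then bounds its diameter. By Blaschke's selection theorem, convex domains with bounded $\CF$ are precompact modulo translations. Since $\lambda$ and $\CP$ are continuous on convex domains, $\CF$ has a minimizer among them.

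\subsection{Releasing the convexity constraint}
The main step concerns smooth norms.

\begin{proposition}\label{prop-EL}
Let $\rho$ be $C^2$ away from the origin, and let $\Omega\ni0$ minimize $\CF$ among convex domains. Then $Z:=\nabla\rho(\nabla N)$ obeys $\dv Z=\omega$ in the sense of distributions on $\BR^d$.
\end{proposition}

The field $\nabla N$ is bounded, bounded away from zero and locally of bounded variation. By the chain rule \cite[Theorem~3.96]{AFP}, $\mu:=\dv Z$ is a measure with $|\mu|\le C\Delta N$. Its absolutely continuous part has density
\[
H:=\tr\bigl(D^2\rho(\nabla N)\,\nabla^2N\bigr),
\]
where $\nabla^2N$ is the Alexandrov Hessian. The origin carries no mass, as $d\ge2$, and mollifying $N$ shows that $\mu\ge0$. By homogeneity, $\mu=s^{d-2}\mathrm ds\,\mu_1(\mathrm dz)$ for a finite measure $\mu_1$ on $\partial\Omega$ whose absolutely continuous part is $H\nu$. Likewise, $\omega\dd x=s^{d-2}\mathrm ds\,\mu_2(\mathrm dz)$ with $\mu_2:=g\nu$. We have to show that $\mu_1=\mu_2$.

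\begin{lemma}\label{lem-order}
We have $\int\varphi\dd\mu_1\le\int\varphi\dd\mu_2$ for every convex $\varphi\colon\BR^d\to\BR$.
\end{lemma}

\begin{proof}
It suffices to treat a finite maximum $\varphi(x)=\max_i(a_i\cdot x+b_i)$. Put $\chi(x):=\varphi(x/N(x))$ and $\zeta:=\chi N$. Then
\[
N+t\zeta=\max_i\bigl((1+tb_i)N+t\,a_i\cdot x\bigr)
\]
is convex for small $t\ge0$, so $\Omega_t:=\{N+t\zeta<1\}$ is a convex domain. The coarea formula gives
\[
(d-1)!\,\CP(\Omega_t)=\int\rho(\nabla N+t\nabla\zeta)\,e^{-N-t\zeta}\dd x.
\]
Since $\rho(\nabla N)=Z\cdot\nabla N$, the derivative of the right-hand side at $t=0$ is
\[
\int Z\cdot\nabla(\zeta e^{-N})\dd x=-\int\zeta e^{-N}\dd\mu=-(d-1)!\int\varphi\dd\mu_1.
\]
The function $v(x+t\chi(x)x)$ is admissible for $\lambda(\Omega_t)$. The derivative of its Rayleigh quotient at $t=0$ is the right-hand side of \eqref{E:rellich}. Hence $\CF(\Omega_t)\le\CF(\Omega)+t\int\varphi\dd(\mu_2-\mu_1)+o(t)$, and the claim follows from the minimality of $\Omega$.
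\end{proof}

Let $G\subset\partial\Omega$ be the set of points where $N$ has a second-order Taylor expansion and $\nabla v$ has the radial limit $-\sqrt g\,\bn$. It has full $\nu$-measure, by Alexandrov's theorem, homogeneity and (E3). Put $G_+:=G\cap\{g>0\}$, and define $q:=H/g$ on $G_+$.

\begin{lemma}\label{lem-face}
Suppose that $x\in\partial\Omega$ is a convex combination $\sum_it_iy_i$ of points $y_i\in G_+$ with weights $t_i>0$. Then $\mu(B_r(x))=O(r^d)$ as $r\downarrow0$. If also $x\in G$, then $x\in G_+$ and $q(x)\le\sum_it_iq(y_i)$.
\end{lemma}

\begin{proof}
Let $p$ be a subgradient of $N$ at $x$. Then $p\cdot y_i\le1$ and $\sum_it_i\,p\cdot y_i=1$. So $p\cdot y_i=1$, and thus $p=\nabla N(y_i)$, for all $i$. If $\sum_it_is_i=1$, convexity gives $N(x+h)\le\sum_it_iN(y_i+s_ih)$. Therefore
\begin{equation}\label{E:taylor}
0\le N(x+h)-1-p\cdot h\le\frac12\sum_it_is_i^2\;h\cdot\nabla^2N(y_i)h+o(|h|^2).
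\end{equation}
Taking $s_i:=1$ and testing $\Delta N$ with a cutoff at scale $r$ proves the first claim.

Now let $x\in G$. Then \eqref{E:taylor} and $D^2\rho(p)\ge0$ give $H(x)\le\sum_it_is_i^2H(y_i)$. For $z=x$ and for $z=y_i$ we have $\sqrt{g(z)}=|p|\lim_{r\downarrow0}v((1-r)z)/r$. The log-concavity of $v$ thus yields
\[
\sqrt{g(x)}\ge\prod_ig(y_i)^{t_i/2}\ge m:=\Bigl(\sum_it_i\,g(y_i)^{-1/2}\Bigr)^{-1}>0.
\]
The choice $s_i:=m\,g(y_i)^{-1/2}$ gives $H(x)\le m^2\sum_it_iq(y_i)\le g(x)\sum_it_iq(y_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-EL}]
By Lemma~\ref{lem-order}, $\mu_1$ and $\mu_2$ have equal mass and are in convex order. Strassen's theorem~\cite{Str} then gives probability measures $\kappa_x$ with barycenter $x$ such that $\mu_2=\int\kappa_x\,\mu_1(\mathrm dx)$. The measure $\mu_2$ is carried by $G_+$, and $\int q\dd\mu_2\le\mu_1(\partial\Omega)$. So, for $\mu_1$-almost every $x$, we have $\kappa_x(G_+)=1$ and $q\in L^1(\kappa_x)$.

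The mean of an integrable random vector with values in a subset of $\BR^{d+1}$ lies in the convex hull of that subset. Applying this to $(y,q(y))$ under $\kappa_x$, we find a finite convex combination of points of $G_+$ with
\[
x=\sum_it_iy_i\quad\text{and}\quad\int q\dd\kappa_x=\sum_it_iq(y_i).
\]
By Lemma~\ref{lem-face} and homogeneity, $\mu$ has finite upper density $\mu$-almost everywhere. It is therefore absolutely continuous, and $\mu_1=H\nu$. In particular, $\mu_1$-almost every $x$ lies in $G$. The lemma now shows that $\mu_1$ is carried by $G_+$, so that $\mu_1=q\mu_2$, and that $q(x)\le\int q\dd\kappa_x$ for $\mu_1$-almost every $x$. Integrating against $\mu_1$, we get
\[
\int q^2\dd\mu_2\le\int q\dd\mu_2=\mu_1(\partial\Omega)=\mu_2(\partial\Omega).
\]
Hence $\int(q-1)^2\dd\mu_2\le0$, which proves $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Approximate $\rho$ uniformly on $\BS$ by smooth norms $\rho_n$, and let $\Omega_n$ be corresponding minimizers among convex domains. A subsequence of translates converges to a minimizer $\Omega$ among convex domains for $\rho$. Place the origin at the maximum of its eigenfunction. Then $0\in\Omega_n$ for large $n$, and Proposition~\ref{prop-EL} gives fields $Z_n$ with $\dv Z_n=\omega_n$.

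For a test function $\phi$ we have $\int\omega_n\phi=\int\chi_ng_n\dd\nu_n$, where $\chi_n(z):=\int_0^\infty\phi(sz/N_n(z))s^{d-2}\dd s$. The $\chi_n$ converge uniformly to the analogous function $\chi$ for $\Omega$, and the masses $\int g_n\dd\nu_n$ are bounded. By \eqref{E:rellich} and (E2), $\int\chi g_n\dd\nu_n\to\int\chi g\dd\nu$. So $\omega_n\to\omega$ in distributions.

A weak-$*$ limit point $Z$ of $Z_n$ thus obeys $\dv Z=\omega$. It takes values in the closed convex set $\{z\colon z\cdot e\le\rho(e)\text{ for all }e\}$. Mollify $Z$, cut it off at infinity and apply the divergence theorem on $U\in\CU$. By Fatou's lemma, $\int_U\omega\le\CP(U)$. Finally, optimality under dilations gives $2\lambda(\Omega)=(d-1)\CP(\Omega)$, and so $\int_\Omega\omega=\frac1{d-1}\int g\dd\nu=\CP(\Omega)$.
\end{proof}

\section{Comparison with a calibrated domain}\label{sec4}

\subsection{The field of dilates}
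Let $\Omega$ be a convex domain whose eigenfunction $v$ is maximal at the origin, and put $\lambda:=\lambda(\Omega)$. By log-concavity, $v$ is non-increasing along rays. Moreover, the function $\psi:=\frac12v-x\cdot\nabla v$ obeys, in $\Omega$,
\begin{equation}\label{E:psi}
\psi\ge\Bigl(\frac12+\log\frac{v(0)}{v}\Bigr)v\quad\text{and}\quad-\Delta\psi=\lambda\psi-2\lambda v.
\end{equation}
Fix $a\in(0,\frac12]$. For $x\in\BR^d$ and $t>0$ there is a unique $\tau=\tau_a(x,t)>N(x)$ with $\tau^av(x/\tau)=t$. It is smooth in $(x,t)$, and $\tau-1$ has the sign of $t-v(x)$. Let $b(x,t):=\tau^{a-1}\nabla v(x/\tau)$ be the slope of the dilate through $(x,t)$. For a bounded set $U\in\CU$ with eigenfunction $u$, define the non-negative quantities
\[
X_a:=\int_{\{u>0\}}|\nabla u-b(x,u)|^2\dd x,\qquad
Y_a:=\int\!\!\int_{v(x)}^{u(x)}2t\,(1-\tau_a^{-2})\dd t\dd x.
\]

\begin{lemma}\label{lem-field}
Both $X_a$ and $Y_a$ are finite, and
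\begin{equation}\label{E:field}
\lambda(U)-\lambda+\int(1_U-1_\Omega)\,\omega N^{2a-1}\ge X_a-\lambda Y_a.
\end{equation}
\end{lemma}

\begin{proof}
The dilate with parameter $\tau$ has eigenvalue $\lambda\tau^{-2}$, and so $\dv_xb+\frac12\partial_t|b|^2=-\lambda t\tau^{-2}$. For $\eta>0$, the field $\int_\eta^{\max\{u(x),\eta\}}b(x,t)\dd t$ is in $H^1$ and has compact support. Its divergence integrates to zero. After completing the square, this reads
\[
\int_{\{u>\eta\}}\bigl(|\nabla u|^2+|b(x,\eta)|^2\bigr)
=\int_{\{u>\eta\}}\Bigl(|\nabla u-b(x,u)|^2+\lambda\int_\eta^u2t\tau^{-2}\dd t\Bigr).
\]
As $\eta\downarrow0$, we have $|b(x,\eta)|^2\to\omega N^{2a-1}$ almost everywhere, with the locally integrable bound $CN^{2a-2}$. Hence
\[
\lambda(U)+\int_{\{u>0\}}\omega N^{2a-1}=X_a+\lambda\int\!\!\int_0^u2t\tau^{-2}\dd t\dd x.
\]
Subtract the same identity for $v$, in which $X_a=0$, and use $\{u>0\}\subset U$ and $\int u^2=\int v^2$.
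\end{proof}

When the index $a$ is omitted, we mean $a=\frac12$. On $\{u>0\}$, put $\sigma(x):=\log\tau(x,u(x))$ and $\Psi(x):=e^{\sigma/2}\psi(e^{-\sigma}x)$. Both are set to zero elsewhere. Differentiating $u=e^{\sigma/2}v(e^{-\sigma}x)$ gives, on $\{u>0\}$,
\begin{equation}\label{E:sigma}
\nabla u-b(x,u)=\Psi\nabla\sigma,\qquad \tfrac12u-x\cdot\nabla u=\Psi\,(1-x\cdot\nabla\sigma),\qquad\Psi\ge\tfrac12u.
\end{equation}
In particular, $X=\int\Psi^2|\nabla\sigma|^2$. We measure the distance between $u$ and $v$ by $\epsilon:=\|u\sigma\|_2$.

\begin{lemma}\label{lem-flux}
Suppose that $\frac12\le\tau\le2$ between the graphs of $u$ and $v$. If $\xi$ is smooth with $\xi(0)=0$ and $f:=(d+1)\xi+\xi'$, then
\begin{equation}\label{E:flux}
\begin{split}
\int\!\!\int_v^u2t\,f(\log\tau)\dd t\dd x&=\int2u\,\xi(\sigma)\bigl(\tfrac12u-x\cdot\nabla u\bigr)\\
&=\int u^2\bigl((d+1)\xi(\sigma)+\xi'(\sigma)\,x\cdot\nabla\sigma\bigr).
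\end{split}
\end{equation}
Moreover, with $C$ depending only on $d$ and on a bound for the diameter of $\Omega$,
\begin{equation}\label{E:apriori}
Y+\int u\Psi\sigma^2\le C\bigl(\epsilon^2+\epsilon\sqrt X\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta:=2t\,\xi(\log\tau)$. Since $\tau(sx,\sqrt s\,t)=s\tau(x,t)$, the field $(x,t/2)\Theta$ has divergence $2tf(\log\tau)$. It vanishes on the graph of $v$, and its flux through the part of $\{t=\eta\}$ between the graphs is $O(\eta^2)$. The first equality is thus the divergence theorem. For $u\in H^1$ this amounts to integrating the divergence of $x\int_{\max\{v,\eta\}}^{\max\{u,\eta\}}\Theta\dd t$ and letting $\eta\downarrow0$. For the second equality, integrate the divergence of $(u^2-\eta^2)_+\,\xi(\sigma)\,x$ and use $\|u\nabla\sigma\|_2^2\le4X$.

If $f(r)=1-e^{-2r}$, then
\begin{equation}\label{E:xi}
\xi(r)=r^2(1+O(r))\quad\text{and}\quad\xi'(r)=2r(1+O(r)).
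\end{equation}
With this choice, \eqref{E:flux} and the Cauchy--Schwarz inequality bound $Y$. The other bound follows from \eqref{E:sigma} and the second equality in \eqref{E:flux} with $\xi(r):=r^2$.
\end{proof}

\subsection{Linearization}
We now show that either the energy gap controls all of these quantities, or a certain linear problem has a non-trivial solution.

\begin{proposition}\label{prop-lin}
Let $\Omega_n$ be calibrated for norms $\rho_n$ with functionals $\CF_n$, and let $U_n\in\CU$. Assume that $\Omega_n\to\Omega$ and $U_n\to\Omega$ in the sense of {\rm(E2)}. Denote the eigenfunctions of $\Omega_n,U_n,\Omega$ by $v_n,u_n,v$, and assume that $\nabla u_n(0)=0$. Define $\tau_n,\sigma_n,\Psi_n,X_n,Y_n,\epsilon_n$ as above from $\Omega_n$ and $U_n$, with $a=\frac12$, and put $\delta_n:=\CF_n(U_n)-\CF_n(\Omega_n)$. Then $\tau_n\to1$ uniformly between the graphs of $u_n$ and $v_n$, and one of the following holds.
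\begin{enumerate}
\item[(i)] For some $C$ and all large $n$, we have $\epsilon_n^2+X_n+Y_n\le C\delta_n$.
\item[(ii)] Along a subsequence, $\epsilon_n>0$, $\limsup\delta_n/\epsilon_n^2\le0$ and $(u_n-v_n)/\epsilon_n\to w\ne0$ in $C^2_{\rm loc}(\Omega)$. The function $\Delta w+\lambda w$ is a multiple of $v$, we have $\nabla w(0)=0$ and $\int_\Omega vw=0$, and $s:=w/\psi$ obeys
\begin{equation}\label{E:Q}
\int_\Omega\psi^2|\nabla s|^2\le2\lambda\int_\Omega v\psi s^2<\infty.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The dilate of $v$ with parameter $1+\eta$ is strictly above $v$ on the closure of $(1+\eta/2)\Omega$. The one with parameter $1-\eta$ is strictly below $v$ on the closure of $(1-\eta/2)\Omega$. By uniform convergence, $u_n$ eventually lies between the corresponding dilates of $v_n$. This proves the claim about $\tau_n$.

By \eqref{E:cal} and \eqref{E:field},
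\begin{equation}\label{E:gap}
X_n\le\delta_n+\lambda(\Omega_n)Y_n.
\end{equation}
With \eqref{E:apriori}, this gives $X_n\le2\delta_n+C\epsilon_n^2$. In particular, $\delta_n\ge0$ when $\epsilon_n=0$. If $\epsilon_n^2\le C\delta_n$ for some $C$ and all large $n$, then (i) follows. Otherwise we pass to a subsequence with $\epsilon_n>0$ and $\limsup\delta_n/\epsilon_n^2\le0$. The functions $s_n:=\sigma_n/\epsilon_n$ then obey
\[
\int u_n^2s_n^2=1\quad\text{and}\quad\int\Psi_n^2|\nabla s_n|^2+\int u_n\Psi_ns_n^2\le C.
\]
As $\Psi_n\to\psi$ locally uniformly in $\Omega$, a further subsequence of $s_n$ converges weakly in $H^1_{\rm loc}(\Omega)$ to some $s$ with $\int v\psi s^2<\infty$. By \eqref{E:psi},
\[
\int_{\{u_n<\eta\}}u_n^2s_n^2\le\frac C{\log(c/\eta)}
\]
for small $\eta$. The sets $\{u_n\ge\eta\}$ eventually lie in a compact subset of $\Omega$. Hence $u_ns_n\to vs$ strongly in $L^2(\BR^d)$, and so $s\ne0$. Also $u_n\nabla s_n\to v\nabla s$ weakly in $L^2(\BR^d)$.

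We can now pass to the limit in the last line of \eqref{E:flux}. With the choice \eqref{E:xi},
\[
\frac{Y_n}{\epsilon_n^2}\longrightarrow\int_\Omega v^2\bigl((d+1)s^2+2s\,x\cdot\nabla s\bigr)=2\int_\Omega v\psi s^2.
\]
The equality comes from integrating the divergence of $(v^2-\eta^2)_+s^2x$ and letting $\eta\downarrow0$. Now \eqref{E:Q} follows from \eqref{E:gap} and lower semicontinuity. For $f\equiv1$ the left-hand side of \eqref{E:flux} vanishes. Dividing by $\epsilon_n$, we get in the same way
\[
0=\int_\Omega v^2\bigl((d+1)s+x\cdot\nabla s\bigr)=2\int_\Omega v\psi s.
\]

Finally, $u_n-v_n=\sigma_n(\psi+o(1))$ locally uniformly, so $w_n:=(u_n-v_n)/\epsilon_n$ tends to $w:=\psi s$ in $L^2_{\rm loc}(\Omega)$. On compact subsets of $\Omega$, for large $n$,
\[
-\Delta w_n=\lambda(\Omega_n)w_n+k_nu_n,\qquad k_n:=\frac{\lambda(U_n)-\lambda(\Omega_n)}{\epsilon_n}.
\]
Testing with a fixed bump function shows that $k_n$ converges. Interior estimates then give convergence in $C^2_{\rm loc}(\Omega)$, and $\nabla w(0)=\lim\nabla w_n(0)=0$.
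\end{proof}

\subsection{Lower bounds near the boundary}
To turn (i) into information about sets, we need to know how fast the weight $\psi$ can degenerate.

\begin{lemma}\label{lem-lower}
Let $\Omega_n\to\Omega$ be convex domains whose eigenfunctions $v_n$ are maximal at the origin, and put $\psi_n:=\frac12v_n-x\cdot\nabla v_n$. Assume that either $\Omega$ is a ball and $\beta>1$, or $d=2$, the smallest angle of $\Omega$ is $\alpha$ and $\beta>\pi/\alpha$. Then, for large $n$,
\[
v_n\ge c\dist(\cdot,\partial\Omega_n)^\beta\quad\text{and}\quad\psi_n\ge c\,v_n^{1-1/\beta}\quad\text{in }\Omega_n.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a circular cone that carries a positive $\beta$-homogeneous harmonic function vanishing on $\partial\Gamma$. By the assumption on $\beta$, each point of $\partial\Omega$ is the vertex of a truncated copy of $\Gamma$ whose closed cap lies in $\Omega$. By compactness, the same holds for $\Omega_n$ and large $n$, with heights bounded below and with $v_n\ge c$ on the caps. By convexity, these truncated cones lie in $\Omega_n$.

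Let $x\in\Omega_n$ be at a small distance $\ell$ from $\partial\Omega_n$, and take the cone at a nearest boundary point. Since $v_n$ is superharmonic, $v_n\ge c\ell^\beta$ at the point of the axis at distance $\ell$ from the vertex. The segment from that point to $x$ has length at most $2\ell$ and stays at distance at least $c\ell$ from $\partial\Omega_n$. Harnack's inequality gives the first bound. Away from the boundary it follows from (E2).

For $z\in\partial\Omega_n$, the function $h(r):=v_n(rz)$ is non-increasing and log-concave, and $h(r)\ge c_0(1-r)^\beta$. As $\psi_n\ge v_n/2$, we may assume that $h(r)$ is so small that $\ell:=(e\,h(r)/c_0)^{1/\beta}\le\frac12$. Then $h(1-\ell)\ge e\,h(r)$, so $r>1-\ell$. Log-concavity gives $-h'(r)\ge h(r)/\ell$. Thus $\psi_n(rz)\ge-rh'(r)\ge h(r)/(2\ell)$, which is the second bound.
\end{proof}

\section{Uniqueness and stability in all dimensions}\label{sec5}
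\noindent
By the Faber--Krahn and isoperimetric inequalities, $\CF$ for the Euclidean norm is minimized only by balls of one radius $R$. Let $B=B_R$ be the one centered at the origin. We prove three lemmas and then combine them.

\subsection{Reduction to sets that are close to the ball}
The first lemma is a cutting argument of the kind used to prove boundedness of optimal sets; cf.~\cite{DPV}.

\begin{lemma}\label{lem-surgery}
For all $\Lambda>0$ and $\eta\in(0,R)$ there is $m>0$ with the following property. If $\frac12\le\rho\le2$ on $\BS$, $\CF(U)\le\Lambda$ and $|U\triangle B|\le m$, then some $U'$ obeys
\[
B_{R-\eta}\subset U'\subset B_{R+\eta}\quad\text{and}\quad\CF(U')+|U\triangle U'|\le\CF(U).
\]
\end{lemma}

\begin{proof}
Constants here may depend on $d$, $\Lambda$ and $\eta$. Put $r_k:=R+\eta(1-2^{-k})$ and $m_k:=|U\setminus B_{r_k}|$. By the coarea formula, there is $r$ in the upper half of $(r_k,r_{k+1})$ with
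\[
\CP(U\cap B_r)+\CP(U\setminus B_r)\le\CP(U)+C2^km_k.
\]
The isoperimetric inequality gives $\CP(U\setminus B_r)\ge c\,m_{k+1}^{(d-1)/d}$. Apply \eqref{E:cut} with a cutoff that equals one on $B_{r_k}$ and zero outside $B_r$. Since $u$ is bounded, we get $\lambda(U\cap B_r)\le\lambda(U)+C4^km_k$ if $m$ is small. Hence
\[
\CF(U\cap B_r)+|U\setminus B_r|\le\CF(U)+C4^km_k-c\,m_{k+1}^{(d-1)/d}.
\]
If the right-hand side is at most $\CF(U)$ for some $k$, replace $U$ by $U\cap B_r$. Otherwise $m_{k+1}\le(C4^km_k)^{d/(d-1)}$ for all $k$. For small $m$ this forces $m_k\to0$, so $U$ already lies in $B_{R+\eta}$.

Now repeat the argument with $r_k:=R-\eta(1-2^{-k})$, $m_k:=|B_{r_k}\setminus U|$ and the competitor $U\cup B_r$. This time $\CP(U\cup B_r)+\CP(B_r\setminus U)\le\CP(U)+C2^km_k$ for some $r\in(r_{k+1},r_k)$, and the eigenvalue does not increase.
\end{proof}

\subsection{The linear problem on the ball}

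\begin{lemma}\label{lem-ball}
If $\Omega=B$, then alternative {\rm(ii)} in Proposition~\ref{prop-lin} does not occur.
\end{lemma}

\begin{proof}
Here $\psi$ is smooth, radial and positive on the closed ball, so $w\in H^1(B)$. The radial equation for $v$ gives $R\psi'(R)/\psi(R)=\frac32-d$. Integrating by parts and using \eqref{E:psi}, we find
\begin{equation}\label{E:robin}
Q(s):=\int_B\bigl(\psi^2|\nabla s|^2-2\lambda v\psi s^2\bigr)
=\int_B\bigl(|\nabla w|^2-\lambda w^2\bigr)+\frac{d-\frac32}R\int_{\partial B}w^2.
\end{equation}
We know that $Q(s)\le0$, and $Q$ splits along spherical harmonics. It suffices to show that each non-zero component of $w$ makes a positive contribution.

By \eqref{E:psi}, there is $c_1$ such that $w-c_1\psi$ lies in the kernel of $\Delta+\lambda$. So the radial component of $w$ is $c_1\psi+c_2v$. The components of degree $k\ge1$ have the radial profile $f_k(r):=r^{-\theta}J_{\theta+k}(jr/R)$, where $\theta:=d/2-1$ and $j$ is the first positive zero of $J_\theta$. These profiles are positive on $(0,R]$. The component of degree one vanishes, because $\nabla w(0)=0$.

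For the radial component $s_0=c_1+c_2v/\psi$ of $s$, the condition $\int vw=0$ says that $s_0$ is $Q$-orthogonal to the constants. Also $Q(v/\psi)=0$, by \eqref{E:robin}. Hence $0=Q(s_0-c_1)=Q(s_0)+c_1^2Q(1)$. As $Q(1)<0$, we get $Q(s_0)>0$ unless $c_1=0$. In that case $\int vw=0$ forces $c_2=0$.

A component of degree $k\ge2$ contributes its squared $L^2(\partial B)$-norm times
\[
\frac1R\Bigl(\frac{Rf_k'(R)}{f_k(R)}+d-\frac32\Bigr).
\]
This factor is smallest for $k=2$, since $r^{d-1}(f_k'f_2-f_kf_2')$ vanishes at zero and has the non-negative derivative $(k(k+d-2)-2d)r^{d-3}f_kf_2$. The Bessel recurrences give $J_{\theta+2}(j)=(d/j)J_{\theta+1}(j)$ and then $Rf_2'(R)/f_2(R)=j^2/d-d$. The factor is thus at least $(j^2/d-\frac32)/R$. This is positive, because $j^2=\lambda(B_1)\ge\lambda((-1,1)^d)=d\pi^2/4$.
\end{proof}

\subsection{Integrability of the inverse weight}
The function $g$ need not be bounded below on a convex domain, however close to $B$ the domain is. The next bound is a sufficient substitute.

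\begin{lemma}\label{lem-inverse}
Let $\Omega_n\to B$ be convex domains whose eigenfunctions are maximal at the origin. Then $\int_{\BS}\omega_n^{-1}\le C$ for large $n$.
\end{lemma}

\begin{proof}
We drop the index $n$. Put $W:=(x_i\partial_jv-x_j\partial_iv)_{i<j}$, $h:=W/\psi$ and $L:=\log\psi$.

First, $\sup|h|\to0$ as $n\to\infty$. On $B_{R-\eta}$ this follows from (E2). If $|x|\ge R-\eta$ and $n$ is large, the convex set $\{v\ge v(x)\}$ lies between $B_{R-2\eta}$ and $B_{R+\eta}$. The angle between $x$ and $-\nabla v(x)$ is then $O(\sqrt\eta)$, and so is $|h(x)|$.

We have $|\nabla v|\le C\psi$. Indeed, $\psi\ge c$ near the origin, and $|x|^2|\nabla v|^2=|W|^2+(x\cdot\nabla v)^2\le2\psi^2$. Differentiating $W$ shows that $|x||D^2v\,e|\le C(|\nabla W|+|\nabla v|)$ for unit vectors $e\perp x$. The symmetry of $D^2v$ and the equation $\Delta v=-\lambda v$ then give $|x||D^2v|\le C(|\nabla W|+\psi)$. Therefore $|\nabla L|\le C(|\nabla h|+|h||\nabla L|+1)$ and, for large $n$,
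\[
|\nabla L|\le C(|\nabla h|+1).
\]
From $\Delta W=-\lambda W$ and \eqref{E:psi} we get
\[
\Delta L=-|\nabla L|^2+O(1)\quad\text{and}\quad\Delta h=-2\nabla L\cdot\nabla h+O(|h|).
\]
Let $\Phi:=\exp(-3L-M|h|^2)$ with $M\ge1$. Once $M\sup|h|\le1$, the last two displays yield
\[
\Delta\Phi/\Phi\le(C_0-2M)|\nabla h|^2+C_0,
\]
where $C_0\ge1$ does not depend on $M$. Take $M:=C_0$. For large $n$ we then have $\Delta\Phi\le C_0\Phi$ and $c\psi^{-3}\le\Phi\le\psi^{-3}$.

For small $t>0$, Green's formula gives
\[
\int_{\{v=t\}}\Phi|\nabla v|\dd\CH=\int_{\{v>t\}}\bigl((v-t)\Delta\Phi+\lambda v\Phi\bigr)\le C\int_\Omega v\psi^{-3}\le C.
\]
The last step uses $\psi\ge cv^{1/3}$, which is Lemma~\ref{lem-lower} with $\beta=\frac32$. The same bound shows that $\psi\le C|\nabla v|$ where $v$ is small. So $\int_{\{v=t\}}|\nabla v|^{-2}\dd\CH\le C$. Project radially onto $\BS$, let $t\downarrow0$ and apply Fatou's lemma.
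\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Only \eqref{E:main} needs proof. By scaling, we may assume that $\min_{\BS}\rho=1$. We take for $U_0$ a domain given by Theorem~\ref{thm-2}. If no $\varepsilon_d$ and $c_d$ work, there are norms $\rho_n$ that tend to one uniformly on $\BS$, corresponding domains $\Omega_n$, and sets $U_n$ with
\begin{equation}\label{E:contra}
\delta_n:=\CF_n(U_n)-\CF_n(\Omega_n)<\tfrac1n\,\CA_n(U_n)^2.
\end{equation}
Here $\CA_n$ is defined relative to $\Omega_n$.

As $\CF_n(\Omega_n)\le\CF_n(B)$, both $\Omega_n$ and $U_n$ are minimizing sequences for the Euclidean functional. After translations, $\Omega_n\to B$. By the Faber--Krahn and isoperimetric inequalities, $|U_n|\to|B|$ and the isoperimetric deficit of $U_n$ tends to zero. The deficit controls the squared distance in measure to the nearest ball of equal volume~\cite{FuMP}. So, after translations, $|U_n\triangle B|\to0$.

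Apply Lemma~\ref{lem-surgery} with $\eta$ tending to zero slowly. The resulting sets $U_n'$ still obey \eqref{E:contra} for large $n$, because $\CA_n(U_n)^2\le\CA_n(U_n')^2+2|U_n\triangle U_n'|/|\Omega_n|$. We may thus assume that $U_n\to B$ in the sense of (E2). The maximum points of the eigenfunctions of $U_n$ and $\Omega_n$ then tend to the origin. After translations by $o(1)$, they are at the origin, and $\Omega_n$ is calibrated. Proposition~\ref{prop-lin} and Lemma~\ref{lem-ball} give $0\le Y_n\le C\delta_n$ for large $n$.

Fix such an $n$ and drop the index. We now use the field with $a=\frac14$. As $v$ is non-increasing along rays, $\tau_{1/4}$ lies between $1$ and $\tau_{1/2}^2$. Between the graphs we have $\tau_{1/2}\ge\frac12$, and so $Y_{1/4}\le5Y_{1/2}\le C\delta$. By \eqref{E:cal},
\[
\delta\ge\lambda(U)-\lambda(\Omega)+\int(1_U-1_\Omega)\,\omega.
\]
Combining this with \eqref{E:field} for $a=\frac14$, we obtain
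\[
\int_{U\triangle\Omega}\omega\,\bigl|1-N^{-1/2}\bigr|\le\delta+\lambda(\Omega)Y_{1/4}\le C\delta.
\]
Let $\ell(e)$ be the length of the intersection of $U\triangle\Omega$ with the ray in direction $e$. The integral on the left is at least $c\int_{\BS}\omega\ell^2$. By Lemma~\ref{lem-inverse},
\[
|U\triangle\Omega|^2\le C\Bigl(\int_{\BS}\ell\Bigr)^2\le C\int_{\BS}\omega^{-1}\int_{\BS}\omega\ell^2\le C\delta.
\]
This contradicts \eqref{E:contra} for large $n$.
\end{proof}

\section{The Bonnesen inequality in the plane}\label{sec6}
\noindent
Let $d=2$ and let $\rho$ be arbitrary. Every planar norm has the form $\rho(x)=\int|x\cdot e|\,m(\mathrm de)$ for a positive measure $m$ on the circle. By slicing, $\int_{\partial^*U}|\bn\cdot e|$ is at least twice the length of the projection of an open set $U$ along $e$, with equality for convex $U$. This recovers two facts from \cite{BP}. First, $\CP$ is affine under Minkowski combinations of convex domains. Second, $\CP(\widehat U)\le\CP(U)$ for the convex hull $\widehat U$ of a bounded, connected and open $U$.

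By Theorem~\ref{thm-2} and the uniqueness in \cite[Theorem~1.1]{BP}, some translate $\Omega$ of $U_0$ is calibrated. Fix a disc $D$ centered at the origin with $3D\subset\Omega$. For $\ell\in(0,1]$, put $D_\ell(z):=(1-\ell)z+\ell D$. If $U\supset2D$ is a convex domain and $z\in\overline U$, then $D_\ell(z)$ lies in $U$, at distance at least $c\ell$ from $\partial U$.

\subsection{Convex competitors}

\begin{proposition}\label{prop-convex}
Let $U_n\to\Omega$ be convex domains whose eigenfunctions $u_n$ are maximal at the origin, and put $\delta_n:=\CF(U_n)-\CF(\Omega)$. If $\beta>\pi/\alpha$, then $\distH(U_n,\Omega)\le C\delta_n^{1/(2\beta)}$ for large $n$.
\end{proposition}

We apply Proposition~\ref{prop-lin} with $\Omega_n:=\Omega$.

\begin{lemma}\label{lem-plane}
In this setting, alternative {\rm(ii)} does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. Let $V^*$ and $V_n^*$ be the Legendre transforms of $V:=-\log v$ and $V_n:=-\log u_n$. By (E3), they are smooth on $\BR^2$, with positive definite Hessians $A$ and $A_n$. The eigenvalue equations read
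\[
\tr A(p)^{-1}=\lambda(\Omega)+|p|^2,\qquad\tr A_n(p)^{-1}=\lambda(U_n)+|p|^2.
\]
Let $\widetilde V$ be the Legendre transform of $\frac12(V^*+V_n^*)$, considered on the range of $\frac12(\nabla V^*+\nabla V_n^*)$. This range is an open subset of $\widetilde U:=\frac12(\Omega+U_n)$. At the point where $\nabla\widetilde V=p$, the function $\tilde u:=e^{-\widetilde V}$ is the geometric mean of $v(\nabla V^*(p))$ and $u_n(\nabla V_n^*(p))$. So $\tilde u$ is bounded and tends to zero as $|p|\to\infty$. It solves
\[
-\Delta\tilde u=\Bigl(\frac{\lambda(\Omega)+\lambda(U_n)}2-E_n(\nabla\widetilde V)\Bigr)\tilde u,
\quad\text{where}\quad
E_n:=\tr\Bigl(\frac{A^{-1}+A_n^{-1}}2-\Bigl(\frac{A+A_n}2\Bigr)^{-1}\Bigr)\ge0.
\]
Since $\CP$ is affine and $\Omega$ is optimal, $2\lambda(\widetilde U)\ge\lambda(\Omega)+\lambda(U_n)-\delta_n$. Test the equation with $(\tilde u-\eta)_+$ and let $\eta\downarrow0$. This gives
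\[
\int E_n(\nabla\widetilde V)\,\tilde u^2\le\frac{\delta_n}2\int\tilde u^2=o(\epsilon_n^2).
\]
We have $A_n\to A$ locally uniformly, so $E_n\ge c|A_n-A|^2$ on each compact set. Hence $(A_n-A)/\epsilon_n\to0$ in $L^2_{\rm loc}(\BR^2)$.

The difference $V_n^*(p)-V^*(p)$ lies between the values of $V-V_n$ at $\nabla V^*(p)$ and at $\nabla V_n^*(p)$. So $(V_n^*-V^*)/\epsilon_n$ converges locally uniformly to $(w/v)\circ\nabla V^*$, which must then be affine. This means that $w=(c_0+p_0\cdot\nabla V)v$ for some $c_0\in\BR$ and $p_0\in\BR^2$. Now $0=\nabla w(0)=v(0)D^2V(0)p_0$ gives $p_0=0$, and $\int vw=0$ gives $c_0=0$. This contradicts $w\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-convex}]
Fix a large $n$ and drop the index. By Lemma~\ref{lem-plane}, $\epsilon^2+X\le C\delta$. We may assume $\delta>0$, since otherwise $\epsilon=0$ and $U=\Omega$. Put $y:=e^{-\sigma(x)}x$ and $\psi_U:=\frac12u-x\cdot\nabla u$. The values $u(x)$ and $v(y)$ are comparable. Lemma~\ref{lem-lower}, applied to both $U$ and $\Omega$, therefore gives
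\begin{equation}\label{E:weights}
\min\{\Psi(x),\psi_U(x)\}\ge c\max\bigl\{\dist(x,\partial U),\dist(y,\partial\Omega)\bigr\}^{\beta-1}.
\end{equation}

Let $z\in\partial U$, and let $\bar\sigma(\ell)$ be the average of $\sigma$ over $D_\ell(z)$. Then $|\bar\sigma(1)|\le C\epsilon$ and, by \eqref{E:weights},
\[
|\bar\sigma'(\ell)|\le C\ell^{-1}\|\nabla\sigma\|_{L^2(D_\ell(z))}\le C\ell^{-\beta}\sqrt X.
\]
As $\beta>1$, we get $|\bar\sigma(\ell)|\le C\ell^{1-\beta}\sqrt\delta$. But $\sigma\ge\log N$ on $U$. So, for small $\ell$,
\[
\log N(z)\le C\ell+C\ell^{1-\beta}\sqrt\delta.
\]
The choice $\ell:=\delta^{1/(2\beta)}$ shows that $U\subset(1+C\delta^{1/(2\beta)})\Omega$.

For the other inclusion we change variables. Given $y\in\Omega$, the function $\tau\mapsto\tau^{-1/2}u(\tau y)$ decreases strictly from infinity to zero. So $x\mapsto y$ is a bijection of $U$ onto $\Omega$. By \eqref{E:sigma}, $J:=1-x\cdot\nabla\sigma=\psi_U/\Psi$ is positive. With $\tilde\sigma(y):=\sigma(x)$, we have $\mathrm dy=e^{-2\sigma}J\dd x$ and $\nabla\tilde\sigma=e^\sigma J^{-1}\nabla\sigma$. Hence
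\[
X=\int_\Omega\Psi\,\psi_U\,|\nabla\tilde\sigma|^2\dd y\ge c\int_\Omega\dist(y,\partial\Omega)^{2\beta-2}|\nabla\tilde\sigma|^2\dd y.
\]
For $y\in D$, both $J$ and $1/u(x)$ are bounded, so $\|\tilde\sigma\|_{L^2(D)}\le C\epsilon$. Moreover, $-\tilde\sigma\ge\log N_U$ on $\Omega$, where $N_U$ is defined from $U$ as in \eqref{E:omega}. The same averaging argument, now for $z\in\partial\Omega$, gives $\Omega\subset(1+C\delta^{1/(2\beta)})U$.
\end{proof}

\subsection{Non-convex competitors and optimality}

\begin{proof}[Proof of Theorem~\ref{thm-3} (the inequality)]
Pick $\beta>\pi/\alpha$ and $p\in(2,\infty)$ with $2\beta+4/p\le\gamma$. If \eqref{E:bonnesen} fails for every $c$, there are admissible sets $U_n$ with
\begin{equation}\label{E:contra2}
\delta_n:=\CF(U_n)-\CF(\Omega)<\tfrac1n\min\{1,\distH(U_n,\CM)\}^\gamma.
\end{equation}
Their convex hulls obey $0\le\CF(\widehat U_n)-\CF(\Omega)\le\delta_n$ and $0\le\lambda(U_n)-\lambda(\widehat U_n)\le\delta_n$. By compactness and uniqueness, $\widehat U_n\to\Omega$ after translations. As $v$ has only one maximum point, we may also assume that the eigenfunctions $\hat u_n$ of $\widehat U_n$ are maximal at the origin. Proposition~\ref{prop-convex} gives $\distH(\widehat U_n,\Omega)\le C\delta_n^{1/\gamma}$.

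The gap between the first two eigenvalues of $\widehat U_n$ converges to that of $\Omega$, which is positive. Expanding an eigenfunction $u_n$ of $U_n$ in the eigenbasis of $\widehat U_n$ thus gives $\|u_n-\hat u_n\|_{H^1}^2\le C\delta_n$. Let $z\in\widehat U_n$ be at distance $r>0$ from $U_n$. For $\ell:=cr$, the disc $D_\ell(z)$ does not meet $U_n$, and $\hat u_n\ge cr^\beta$ on it by Lemma~\ref{lem-lower}. The Sobolev inequality yields
\[
c\,r^{\beta+2/p}\le\|u_n-\hat u_n\|_p\le C\sqrt{\delta_n}.
\]
So $\distH(U_n,\widehat U_n)\le C\delta_n^{1/\gamma}$ as well. This contradicts \eqref{E:contra2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3} (optimality)]
Let $0<\gamma<2\pi/\alpha$. If $\alpha=\pi$, take $U:=(1+r)\Omega$. Then $\CF(U)-\CF(\Omega)=O(r^2)$ while $\distH(U,\CM)\ge cr$, so \eqref{E:bonnesen} fails as $r\downarrow0$.

If $\alpha<\pi$, let $z$ be a corner of angle $\alpha$, let $e$ be its inner unit bisector, and put $U:=\{x\in\Omega\colon(x-z)\cdot e>r\}$. This set is convex and $\CP(U)\le\CP(\Omega)$. Its width in direction $e$ is smaller than that of $\Omega$ by $r$, so $\distH(U,\CM)\ge r/2$.

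Choose $\gamma/2<\beta<\beta'<\pi/\alpha$, and let $\vartheta$ be the angle between $x-z$ and $e$. The function $|x-z|^\beta\cos(\beta'\vartheta)$ is comparable to $|x-z|^\beta$ on $\Omega$ and is a supersolution of $-\Delta-\lambda(\Omega)$ near $z$. The maximum principle, applied in a small neighborhood of $z$ in $\Omega$, gives $v(x)\le C|x-z|^\beta$. Since $\Omega\setminus U\subset B_{Cr}(z)$, we may use \eqref{E:cut} with a cutoff at scale $r$ around $z$. This gives $\CF(U)-\CF(\Omega)\le Cr^{2\beta}=o(r^\gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} G.~Alberti, G.~Bouchitt\'e and G.~Dal~Maso, The calibration method for the Mumford--Shah functional and free-discontinuity problems, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 299--333.

\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

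\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BP} M.~Biskup and E.B.~Procaccia, Shapes of drums with lowest base frequency under non-isotropic perimeter constraints, \emph{Trans. Amer. Math. Soc.} 372 (2019), 71--95. Statements are numbered as in arXiv:1603.03871.

\bibitem{BL} H.J.~Brascamp and E.H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{BDV} L.~Brasco, G.~De~Philippis and B.~Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{BBH} D.~Bucur, G.~Buttazzo and A.~Henrot, Minimization of $\lambda_2(\Omega)$ with a perimeter constraint, \emph{Indiana Univ. Math. J.} 58 (2009), 2709--2728.

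\bibitem{BFL} D.~Bucur, I.~Fragal\`a and J.~Lamboley, Optimal convex shapes for concave functionals, \emph{ESAIM Control Optim. Calc. Var.} 18 (2012), 693--711.

\bibitem{CF} L.A.~Caffarelli and A.~Friedman, Convexity of solutions of semilinear elliptic equations, \emph{Duke Math. J.} 52 (1985), 431--456.

\bibitem{Col} A.~Colesanti, Brunn--Minkowski inequalities for variational functionals and related problems, \emph{Adv. Math.} 194 (2005), 105--140.

\bibitem{Dah} B.E.J.~Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech. Anal.} 65 (1977), 275--288.

\bibitem{DPV} G.~De~Philippis and B.~Velichkov, Existence and regularity of minimizers for some spectral functionals with perimeter constraint, \emph{Appl. Math. Optim.} 69 (2014), 199--231.

\bibitem{FP} D.~Faifman and I.~Polterovich, The Faber--Krahn position of convex bodies and Gaussian measure inequalities, arXiv:2607.21539.

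\bibitem{FiMP} A.~Figalli, F.~Maggi and A.~Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010), 167--211.

\bibitem{Fug} B.~Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\BR^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{FuMP} N.~Fusco, F.~Maggi and A.~Pratelli, The sharp quantitative isoperimetric inequality, \emph{Ann. of Math.} 168 (2008), 941--980.

\bibitem{GMR} A.~Guerra, J.M.~Machado and J.P.G.~Ramos, On the effective sharp stability of the Faber--Krahn inequality, arXiv:2609.07772.

\bibitem{KL} N.J.~Korevaar and J.L.~Lewis, Convex solutions of certain elliptic equations have constant rank Hessians, \emph{Arch. Rational Mech. Anal.} 97 (1987), 19--32.

\bibitem{LP} J.~Lamboley and R.~Prunier, Regularity in shape optimization under convexity constraint, arXiv:2204.09317.

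\bibitem{RC} J.-C.~Rochet and P.~Chon\'e, Ironing, sweeping, and multidimensional screening, \emph{Econometrica} 66 (1998), 783--826.

\bibitem{Str} V.~Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\end{thebibliography}

\end{document}
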